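\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Ring structure of regular semisimple Hessenberg varieties]
{The cohomology and cobordism rings of regular semisimple Hessenberg varieties
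for $h=(h(1),\ldots,h(a),n,\ldots,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give ring generators and a complete set of relations for the integral
cohomology, ordinary and equivariant, of every regular semisimple Hessenberg
variety of type $A_{n-1}$. If $h=(h(1),\ldots,h(a),n,\ldots,n)$, the generators
are the tautological Chern classes and classes indexed by rook placements on an
$a\times n$ board. The cases $a=0$ and $a=1$ are the presentations of Borel and
of Abe, Horiguchi and Masuda, and for fixed $a$ the numbers of generators and
relations are polynomially bounded in $n$. The same presentation holds in
$K$-theory and complex cobordism. For $h=(m,\ldots,m,n,\ldots,n)$ we give a
presentation in closed form with $2n$ generators. Among connected varieties,
these are exactly the ones whose cohomology rings are generated by the Chern
classes and the classes $y_{j,k}$ of Abe, Harada, Horiguchi and Masuda.
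\end{abstract}

\maketitle

\section{Introduction}

Hessenberg varieties are subvarieties of the flag variety whose topology is tied
to representations of the symmetric group, to graph colorings and to hyperplane
arrangements (see the survey \cite{AH}). Write $[n]=\{1,\dots,n\}$. A
\textbf{Hessenberg function} is a nondecreasing map $h:[n]\to[n]$ with
$h(j)\ge j$ for all $j$. Together with a diagonal matrix $S$ with distinct
eigenvalues, it determines the \textbf{regular semisimple Hessenberg variety}
\[
X(h)=\Hess(S,h)=\{V_\bullet\in Flag(\C^n)\mid SV_j\subset V_{h(j)}
\text{ for all }j\in[n]\}.
\]
This variety is smooth and paved by affine spaces (\cite{DPS}). Its cohomology
carries Tymoczko's action of $\Sym_n$ (\cite{Ty}), whose character is given by a
chromatic quasisymmetric function (\cite{BC,Gu}).

Less is known about the cup product. The flag variety, $h=(n,\dots,n)$, and the
permutohedral variety, $h=(2,3,\dots,n,n)$, have classical presentations. Abe,
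Horiguchi and Masuda \cite[Theorem~4.3]{AHM} presented $H^*(X(h);\Z)$ for
$h=(h(1),n,\dots,n)$. They use the Chern classes $x_i$, the classes $y_{1,k}$ from
a family $y_{j,k}$ introduced in \cite{AHHM}, and five types of relations. Lin
\cite{Lin} treated $h=(2,3,\dots,b,n,\dots,n)$ by means of a flag bundle over a
toric variety. Masuda and Sato \cite{MS} found all connected $X(h)$ whose
cohomology is generated in degree two, and described them as bundles over toric
varieties. For general $h$ there are a geometric module basis (\cite{CHL}),
explicit families of equivariant classes (\cite{HPT}), and an additive
presentation of $H^2$ (\cite{AMS}).

We remove the hypothesis on $h$ from the theorem of Abe, Horiguchi and Masuda.
Every Hessenberg function can be written as $h=(h(1),\dots,h(a),n,\dots,n)$ for
some $a$. Theorem~\ref{thm:main} presents the rings $H_T^*(X(h);\Z)$ and
$H^*(X(h);\Z)$ by the $x_i$ and one class for each rook placement on an
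$a\times n$ board, again with five types of relations. It has the following
features.
\begin{enumerate}
\item For $a=0$ it is Borel's presentation, and for $a=1$ it is that of
\cite{AHM}.
\item The ring has rank $n!$, but there are fewer than $(n+1)^a$ generators
besides the $x_i$. Each involves at most $a$ of the $n$ letters permuted by
$\Sym_n$, and this bound is sharp (Proposition~\ref{prop:sharp}).
\item It also presents every complex oriented cohomology ring of $X(h)$. In
particular $K^0(X(h))\cong H^*(X(h);\Z)$ as rings (Theorem~\ref{thm:MU}).
\end{enumerate}
The presentation is not minimal in general, and the coefficients of its
relations, which are integer polynomials, are given by explicit finite sums of
rational functions. So we also determine how far one can go with the classes
$x_i$ and $y_{j,k}$ alone. If $X(h)$ is connected, they generate the ring exactly
when $h=(m,\dots,m,n,\dots,n)$ (Proposition~\ref{prop:class}), and for these $h$
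we give all relations in closed form (Theorem~\ref{thm:two}).

The main point is the completeness of the relations. We map a ring of functions
on partial rook placements onto $H_T^*(X(h))$. The kernel is spanned by
$\Sym_n$-equivariant images of the equivariant cohomology of other Hessenberg
varieties, for which $a$ is no larger. The bound on the generators of those rings
then becomes a bound on the relations of ours.

Section~2 fixes notation. In Section~3 we construct the ring of partial
placements and its bases. Section~4 contains the main theorem and its
consequences, and Section~5 treats $h=(m,\dots,m,n,\dots,n)$.

\section{Background and notations}

Cohomology has coefficients in $\Z$ unless stated otherwise. We put
$R=\Z[x_1,\dots,x_n]$, and write $x_P$ and $t_A$ for the variables indexed by sets
$P$ and $A$. They have cohomological degree $2$. We denote by $\Delta(t_A)$ the
Vandermonde product and by $e_i$ the elementary symmetric polynomials.

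\subsection{Hessenberg graphs}
Call $i<j$ \emph{adjacent}, and write $i\sim j$ or $j\sim i$, if $j\le h(i)$. Then
\begin{equation}\label{eq:graph}
i\le i'<j'\le j\ \text{ and }\ i\sim j\quad\Longrightarrow\quad i'\sim j'.
\end{equation}
A \emph{Hessenberg graph} is a graph on a finite totally ordered set satisfying
\eqref{eq:graph}. After renumbering its vertices, it comes from a unique
Hessenberg function. Every subset of a Hessenberg graph, with the induced edges,
is a Hessenberg graph, so anything we prove for $h$ applies to such subsets.

\subsection{Torus equivariant cohomology of $X(h)$}
The diagonal torus $T$ acts on $X(h)$ with fixed point set $\Sym_n$. The ring
$H_T^*(X(h))$ is free over $H^*(BT)=\Z[t_1,\dots,t_n]$, and
\begin{equation}\label{eq:forget}
H^*(X(h))=H_T^*(X(h))/(t_1,\dots,t_n).
\end{equation}
By \cite[Proposition~4.7]{Ty}, and \cite[Remark~2.4]{AHM} for integer
coefficients, restriction to the fixed points identifies $H_T^*(X(h))$ with the
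ring of maps $\alpha:\Sym_n\to\Z[t_1,\dots,t_n]$ such that
\begin{equation}\label{eq:GKM}
\alpha(w)\equiv\alpha(w(i\ j))\pmod{t_{w(i)}-t_{w(j)}}\qquad(i\sim j).
\end{equation}
The class $x_i=c_1^T(V_i/V_{i-1})$ is given by $x_i(w)=t_{w(i)}$.

We use the $x_i$ as scalars; this second module structure also appears in
\cite{Gu}. A \emph{placement} of a set $A\subset[n]$ of letters in a Hessenberg
graph $P$ is an injective map $\varphi:A\to P$. Let $\Inj(A,P)$ be the set of
placements, and put
\[
\cC_A(P)=\{F:\Inj(A,P)\to\Z[x_P]\mid F(\varphi)\equiv F((i\ j)\varphi)
\bmod (x_i-x_j)\text{ for }i\sim j\}.
\]
This graded ring contains the elements $t_k(\varphi)=x_{\varphi(k)}$ for $k\in A$.
If $B\subset A$ and $|A|\le|P|$, restriction of placements gives an inclusion
$\cC_B(P)\subset\cC_A(P)$. It is an equality when $|B|=|P|-1$. We abbreviate
$\cC_A=\cC_A([n])$. Putting $\varphi=w^{-1}$ and $x_i=t_{w(i)}$ in
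\eqref{eq:GKM}, we get
\[
H_T^*(X(h))=\cC_{[n]}.
\]

\subsection{$\Sym_n$-action on $H_T^*(X(h))$}
Tymoczko's action $(v\cdot\alpha)(w)=v(\alpha(v^{-1}w))$ becomes
$(v\cdot F)(\varphi)=F(\varphi v)$. It is $R$-linear and sends $t_k$ to
$t_{v(k)}$. The same formula defines an action of the symmetric group $\Sym_A$ on
$\cC_A(P)$. Note that $\Sym_{[n]\setminus B}$ fixes every element of $\cC_B$.

\section{The ring of partial placements}

Fix an integer $a$ with $0\le a\le n$ such that $h(j)=n$ for all $j>a$, and put
$L=[a]$. We do not require $a$ to be minimal; the choice $a=n$ is always allowed.

\subsection{Partial placements}
A \emph{partial placement} of $A$ is a map $\varphi:A\to L\cup\{\infty\}$ which is
injective on $\varphi^{-1}(L)$. We put $t_k(\varphi)=x_{\varphi(k)}$ if
$\varphi(k)\in L$, and let $t_k(\varphi)$ be the indeterminate $t_k$ otherwise.
Let $\varphi^k$ be obtained from $\varphi$ by moving $k$ to $\infty$.

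Define $\tC_A$ to be the graded $R[t_A]$-algebra of all families
$F(\varphi)\in R[t_k\mid\varphi(k)=\infty]$, indexed by the partial placements of
$A$, such that
\begin{align}
F(\varphi)&\equiv F((i\ j)\varphi)\pmod{x_i-x_j}
 &&(i,j\in L,\ i\sim j),\label{eq:G1}\\
F(\varphi)&\equiv F(\varphi^k)|_{t_k=x_i}\pmod{x_i-x_l}
 &&(\varphi(k)=i\le a<l,\ i\sim l).\label{eq:G2}
\end{align}
We have $\tC_B\subset\tC_A$ for $B\subset A$, and $\Sym_A$ acts on $\tC_A$ by
$(v\cdot F)(\varphi)=v(F(\varphi v))$.

Let $\cJ_A\subset\tC_A$ be the ideal of families which vanish whenever some letter
is at $\infty$. Thus $\cJ_A$ consists of the maps $F:\Inj(A,L)\to R$ satisfying
\eqref{eq:G1} and
\begin{equation}\label{eq:G3}
F(\varphi)\equiv0\pmod{x_i-x_l}\qquad(i\in\varphi(A),\ l>a,\ i\sim l).
\end{equation}
We have $\cJ_\emptyset=R$, and $\cJ_A=0$ if $|A|>a$. If $a=n$, then $\cJ_A=\cC_A$.

\begin{lemma}\label{lem:sum}
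$\tC_A=\bigoplus_{B\subset A}\cJ_B\otimes\Z[t_{A\setminus B}]$. The component of
$F$ indexed by $B$ is
\begin{equation}\label{eq:Mobius}
F_B(\varphi)=\sum_{B'\subset B}(-1)^{|B\setminus B'|}
F(\varphi|_{B'})\big|_{t_k=x_{\varphi(k)}\ (k\in B)}
\qquad(\varphi\in\Inj(B,L)),
\end{equation}
where $\varphi|_{B'}$ sends the letters outside $B'$ to $\infty$.
\end{lemma}

\begin{proof}
An element of the $B$-th summand vanishes unless $\varphi^{-1}(L)\supset B$, and
is determined by its values where $\varphi^{-1}(L)=B$. So the sum is direct. Given
$F\ne0$, take $B$ of least cardinality such that $F$ is not identically zero where
$\varphi^{-1}(L)=B$. By \eqref{eq:G1} and \eqref{eq:G2}, these values of $F$ form
an element of $\cJ_B\otimes\Z[t_{A\setminus B}]$. Subtracting it and repeating
gives the decomposition. Formula \eqref{eq:Mobius} is M\"obius inversion.
\end{proof}

For $\varphi\in\Inj(A,[n])$, let $\bar\varphi$ be obtained by replacing all values
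greater than $a$ by $\infty$. Define a homomorphism of $R[t_A]$-algebras
\[
\pi:\tC_A\to\cC_A,\qquad
\pi(F)(\varphi)=F(\bar\varphi)|_{t_k=x_{\varphi(k)}}.
\]
On $\cJ_B$ this is extension by zero, which lands in $\cC_B$ by \eqref{eq:G1} and
\eqref{eq:G3}. So $\pi$ lands in $\cC_A$ by Lemma~\ref{lem:sum}.

\subsection{Classes with one letter}
Extend the graph of $h$ to all positive integers by joining each $j>n$ to every
other vertex greater than $a$. Property \eqref{eq:graph} persists. Let $h^*(j)$ be
the least $i$ with $i=j$ or $i\sim j$. Then $h^*$ is nondecreasing and
$h^*(j)\le a+1$. Put
\[
Q_j(t)=\prod_{l=j+1}^{h(j)}(t-x_l),\qquad
q_j(t)=\begin{cases}\prod_{l=h^*(j)}^{j-1}(t-x_l)&(j\le n),\\[2pt]
t^{j-n-1}\prod_{l=a+1}^n(t-x_l)&(j>n).\end{cases}
\]
On partial placements define $y_{j,k}$ for $j\in L$, and $z_{j,k}$ for all
$j\ge1$, by
\[
y_{j,k}(\varphi)=\begin{cases}Q_j(t_k(\varphi))&(\varphi(k)\le j),\\
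0&(\varphi(k)>j),\end{cases}
\qquad
z_{j,k}(\varphi)=\begin{cases}q_j(t_k(\varphi))&(\varphi(k)\ge j),\\
0&(\varphi(k)<j).\end{cases}
\]
Because of the zeros of $Q_j$ and $q_j$, the threshold $j$ may be replaced by
$h(j)$ in the first formula and by $h^*(j)$ in the second. The classes
$\pi(y_{j,k})$ are those of \cite[Lemma~10.2]{AHHM}, and the $\pi(z_{j,k})$ for
$j\le n$ are their mirror images (cf.\ \cite{AMS}). Since $h^*(j)\le a+1$, the
displayed formula also describes $\pi(z_{j,k})$ on placements in $[n]$. In
particular,
\begin{equation}\label{eq:zzero}
\pi(z_{j,k})=0\qquad(j>n).
\end{equation}

\begin{lemma}\label{lem:one}
Let $u$ stand for $y$ or $z$.
\begin{enumerate}
\item $u_{j,k}\in\tC_{\{k\}}$.
\item If $j\sim j'$ and $k\ne k'$, then
$u_{j,k}u_{j',k'}\equiv u_{j,k'}u_{j',k}\pmod{t_k-t_{k'}}$ at every partial
placement.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only the congruences crossing the threshold need checking. For $y$ they say
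that $x_i-x_l$ divides $Q_j(x_i)$ if $i\le j<l$ and $i\sim l$. This holds since
$l\le h(i)\le h(j)$. For $z$ they say that $x_i-x_l$ divides $q_j(x_i)$ if
$i<h^*(j)\le l$ and $i\sim l$. This holds since $l\le h(i)<j$.

(2) Let $j<j'$. For $y$ use the thresholds $h(j)\le h(j')$. The claim is clear if
the threshold conditions hold for both products or for neither. Otherwise we may
assume, by symmetry in $k,k'$, that they hold for the first product only. Then
$j'\le h(j)<\varphi(k')\le h(j')$. Hence $Q_{j'}(x_{\varphi(k')})=0$, and both
products vanish. For $z$, the corresponding case is
$h^*(j)\le\varphi(k)<h^*(j')\le j$, and then $q_j(x_{\varphi(k)})=0$.
\end{proof}

\subsection{Classes with several letters}
Let $P$ be a set of positive integers with $|P|=|A|$, and let $\delta_P$ be the
product of $x_i-x_j$ over adjacent pairs $i<j$ in $P$. For $f\in\cC_A(P)$ put
\begin{equation}\label{eq:Phi}
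\Phi^u(f)=\sum_{\sigma\in\Inj(A,P)}\gamma_\sigma(f)\prod_{k\in A}u_{\sigma(k),k},
\qquad
\gamma_\sigma(f)=\frac{f(\sigma)}{\delta_P}\bigg|_{x_{\sigma(k)}=t_k\ (k\in A)}.
\end{equation}
Here $u=z$, or else $u=y$ and $P\subset L$. This is the localization formula for an
integral over the Hessenberg variety of $P$. The map $\Phi^u$ is $\Z[t_A]$-linear
and $\Sym_A$-equivariant, and it preserves homogeneity.

\begin{proposition}\label{prop:reg}
We have $\Phi^z(f)\in\tC_A$ and $\Phi^y(f)\in\cJ_A$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:one}~(1), $\Delta(t_A)\Phi^u(f)\in\tC_A$. Fix a partial placement
$\varphi$; the $t_k(\varphi)$ are distinct variables. Let $s=(k\ k')$. The
coefficient $\gamma_\sigma(f)$ can have a pole along $t_k=t_{k'}$ only if
$\sigma(k)\sim\sigma(k')$. In that case $f(\sigma)\equiv f(\sigma s)$ modulo
$x_{\sigma(k)}-x_{\sigma(k')}$, so $\gamma_\sigma(f)$ and $\gamma_{\sigma s}(f)$
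have opposite residues. By Lemma~\ref{lem:one}~(2), the residues of the two terms
in \eqref{eq:Phi} cancel. Thus the value of $\Delta(t_A)\Phi^u(f)$ at $\varphi$ is
divisible by every $t_k-t_{k'}$, and $\Phi^u(f)(\varphi)$ is an integer polynomial.

Consider \eqref{eq:G2}, or \eqref{eq:G1} with $i,j$ not both in $\varphi(A)$. The
identifications of variables made there leave $\Delta(t_A)$ nonzero. So the
congruence for $\Phi^u(f)$ follows from those for $\Delta(t_A)\Phi^u(f)$ and
$\Delta(t_A)$.

It remains to check \eqref{eq:G1} when $\varphi(k)=i$ and $\varphi(k')=j$. Then
$(i\ j)\varphi=\varphi s$, so the difference in question is $\Phi^u(g)(\varphi)$
with $g=f-s\cdot f$. The $\gamma_\sigma(g)$ have no pole along $t_k=t_{k'}$, and
$\gamma_{\sigma s}(g)=-s(\gamma_\sigma(g))$. Moreover
$u_{p,k}(\varphi)\equiv u_{p,k'}(\varphi)$ modulo $x_i-x_j$ for every $p$, by
Lemma~\ref{lem:one}~(1). Hence the terms $\sigma$ and $\sigma s$ cancel on
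$x_i=x_j$.

Finally, $\Phi^y(f)$ vanishes if a letter is at $\infty$, since every term does.
\end{proof}

\begin{lemma}\label{lem:tri}
Let $C\subset A$. Suppose that a $\Z[x_P]$-basis of $\cC_A(P)^{\Sym_C}$ is given
for each $P\subset[n]$ with $|P|=|A|$.
\begin{enumerate}
\item Their images under $\Phi^y$, for $P\subset L$, form an $R$-basis of
$\cJ_A^{\Sym_C}$.
\item Their images under $\pi\Phi^z$, for $P\subset[n]$, form an $R$-basis of
$\cC_A^{\Sym_C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\|P\|$ for the sum of the elements of $P$. The term $\sigma$ of
$\Phi^y(f)(\varphi)$ vanishes unless $\varphi(k)\le\sigma(k)$ for all $k$. Hence
\begin{equation}\label{eq:lead}
\Phi^y(f)(\varphi)=\begin{cases}E_Pf(\varphi)&\text{if }\varphi(A)=P,\\
0&\text{if }\varphi(A)\ne P\text{ and }\|\varphi(A)\|\ge\|P\|,\end{cases}
\end{equation}
where $E_P$ is the product of $x_j-x_l$ over $j\in P$ and $l\notin P$ with
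$j<l\le h(j)$. This gives linear independence.

Let $0\ne F\in\cJ_A^{\Sym_C}$, and choose $P$ with $\|P\|$ maximal such that $F$ is
nonzero on $\Inj(A,P)$. By \eqref{eq:G1}, \eqref{eq:G3} and maximality, the values
of $F$ there are divisible by $E_P$. As $E_P$ is prime to $\delta_P$, the quotient
lies in $\cC_A(P)^{\Sym_C}\otimes_{\Z[x_P]}R$. By \eqref{eq:lead}, we can subtract
an $R$-combination of the given elements to make $F$ zero on $\Inj(A,P)$. The other
values change only where $\|\varphi(A)\|<\|P\|$, so this process terminates.

(2) The same argument applies with the inequalities reversed. The factor $E_P$ is
replaced, up to sign, by the product of $x_j-x_l$ over $j\in P$ and $l\notin P$
with $h^*(j)\le l<j$.
\end{proof}

We now choose the bases. Let $C\subset A$, and let $\rho$ be a placement of $A$
with image $P$. Define $b_\rho^C\in\cC_A(P)$ recursively. If $A=C$, put
$b_\rho^C=1$. Otherwise let $A'=A\setminus\{\max(A\setminus C)\}$ and put
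\[
b^C_\rho=\Phi^y\big(b^C_{\rho|_{A'}}\big)\in\cC_{A'}(P)=\cC_A(P),
\]
where this $\Phi^y$ is formed for the Hessenberg graph $P$, with all of $P$ in the
role of $L$. Returning to $h$ and $L$, define
\[
y_\rho^C=\Phi^y(b^C_\rho)\quad(P\subset L),\qquad z_\rho=\Phi^z(b_\rho).
\]
Here and below the superscript is omitted when $C=\emptyset$. These nested sums are
similar in shape to the weight functions of \cite{RTV} for flag varieties.

For $A=\{k_1<\dots<k_r\}$, put $s_i(\rho)=\rho(k_1)+\dots+\rho(k_i)$. Order the
placements of $A$ by comparing $(s_r,\dots,s_1)$ lexicographically, and denote this
total order by $\prec$.

\begin{proposition}\label{prop:basis}
Let $C\subset A$ and $|P|=|A|$.
\begin{enumerate}
\item The $b_\rho^C$ with $\rho\in\Inj(A,P)$ increasing on $C$ form a
$\Z[x_P]$-basis of $\cC_A(P)^{\Sym_C}$. The $y_\rho^C$ with $\rho\in\Inj(A,L)$
increasing on $C$ form an $R$-basis of $\cJ_A^{\Sym_C}$.
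\item We have $y_\rho(\varphi)=0$ for $\varphi\succ\rho$, and
\begin{equation}\label{eq:diag}
y_\rho(\rho)=\prod_{i=1}^r\
\prod_{\substack{\rho(k_i)<l\le h(\rho(k_i))\\
l\ne\rho(k_1),\dots,\rho(k_{i-1})}}(x_{\rho(k_i)}-x_l).
\end{equation}
\item The $b_\rho$ with $\rho\in\Inj(A,P)$ span $\cC_A(P)$ over $\Z[t_A]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue for all Hessenberg graphs at once. Since $\cC_A(P)^{\Sym_A}=\Z[x_P]$, (1)
follows from Lemma~\ref{lem:tri}~(1) by induction on $|A\setminus C|$. Induction on
$|A|$ using \eqref{eq:lead} proves (2), together with the same triangularity for
the $b_\rho$.

For (3), let $\rho$ be the largest placement with $f(\rho)\ne0$. By (1) and
triangularity, $f(\rho)=c\,b_\rho(\rho)$ for some $c\in\Z[x_P]$. Subtracting
$c|_{x_{\rho(k)}=t_k}\,b_\rho$ from $f$ lowers $\rho$.
\end{proof}

Inverting the triangular matrix in (2), we see that the coefficient of $y_\rho$ in
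$F\in\cJ_A$ is
\begin{equation}\label{eq:coef}
c_\rho(F)=\sum_{\rho=\rho_0\prec\dots\prec\rho_s}(-1)^s
\frac{F(\rho_s)}{y_{\rho_s}(\rho_s)}
\prod_{i=0}^{s-1}\frac{y_{\rho_{i+1}}(\rho_i)}{y_{\rho_i}(\rho_i)},
\end{equation}
summed over chains in $\Inj(A,L)$. By (1), this is a polynomial in $R$.

\begin{example}
Let $a=2$ and $h(1)\ge2$. The classes $y_\rho$ with one letter are $y_{1,k}$ and
$y_{2,k}$. Those with two letters $k<k'$ are
\[
y_{1,k}\,y_{2,k'}\qquad\text{and}\qquad
\frac{y_{1,k}\,y_{2,k'}-y_{2,k}\,y_{1,k'}}{t_k-t_{k'}}.
\]
An instance of \eqref{eq:coef} is
$t_ky_{2,k}=x_2y_{2,k}+\prod_{l=h(1)+1}^{h(2)}(x_1-x_l)\,y_{1,k}$.
\end{example}

\section{Cohomology rings of $X(h)$ for $h=(h(1),\ldots,h(a),n,\ldots,n)$}

\subsection{The ring structure of $H^*(X(h))$}
Write $\tC=\tC_{[n]}$. A \emph{rook placement} is an element $\rho\in\Inj(A,L)$ for
some $A\subset[n]$. We denote its domain by $A(\rho)$.

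\begin{proposition}\label{prop:gen}
The map $\pi:\tC\to H_T^*(X(h))$ is surjective. Consequently:
\begin{enumerate}
\item The classes $\pi(y_\rho)$, for all rook placements $\rho$, span
$H_T^*(X(h))$ over $R[t_1,\dots,t_n]$.
\item Over $\Z[t_1,\dots,t_n]$, this ring is spanned by elements each of which is
fixed by $\Sym_{[n]\setminus B}$ for some $B$ with $|B|\le a$.
\item If $L$ is a clique, this ring is spanned over $R[t_1,\dots,t_n]$ by the
images of
\[
\det\big(t_k^{\alpha_j}y_{j,k}\big)_{j\in P,\,k\in A}\big/\Delta(t_A)
\qquad(P\subset L,\ |P|=|A|,\ \alpha_j\ge0).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Surjectivity follows from Lemma~\ref{lem:tri}~(2) and
Proposition~\ref{prop:basis}. Lemma~\ref{lem:sum} then gives (1) and (2). If $P$ is
a clique, then $\cC_A(P)$ is the equivariant cohomology of a flag variety, so the
monomials $\prod x_j^{\alpha_j}$ span it over $\Z[t_A]$. Their images under
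$\Phi^y$ are the elements in (3), up to sign.
\end{proof}

\begin{lemma}\label{lem:ker}
Let $A\subset[n]$. The kernel of $\pi:\tC_A\to\cC_A$ is spanned over $R$ by the
$\Phi^z(f)$ with $f\in\cC_A(P)$ and $P\not\subset[n]$. As an ideal, it is generated
by the $z_\rho$ with $\rho\in\Inj(A,[n+|A|])$ and $\rho(A)\not\subset[n]$.
\end{lemma}

\begin{proof}
These elements lie in the kernel by \eqref{eq:zzero}. Conversely, let
$F\in\ker\pi$ be homogeneous of polynomial degree $d$. Choose $N>n$ with
$N-a\ge|A|(d+1)$. Apply Section~3 to the Hessenberg graph $[N]$ with the same $L$,
and mark the resulting objects with a prime. No new edge meets $L$, so
\[
\tC'_A=\tC_A[x_{n+1},\dots,x_N].
\]

The map $\pi'$ is injective in polynomial degree $d$. Indeed, if $\pi'(G)=0$, then
each $G(\varphi)$ vanishes whenever its indeterminates $t_k$ are replaced by
distinct variables among $x_{a+1},\dots,x_N$. We can let the $t_k$ range over
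disjoint sets of $d+1$ such variables, which forces $G(\varphi)=0$.

By Lemma~\ref{lem:tri}~(2), the $\pi'(z'_\rho)$ form a homogeneous basis of
$\cC'_A$. So $F$ is a $\Z[x_1,\dots,x_N]$-combination of the $z'_\rho$. Setting
$x_{n+1}=\dots=x_N=0$ turns $z'_\rho$ into $z_\rho$, and gives
$F=\sum r_\rho z_\rho$ with $r_\rho\in R$. Now apply $\pi$. By \eqref{eq:zzero} and
Lemma~\ref{lem:tri}~(2), $r_\rho=0$ whenever $\rho(A)\subset[n]$. This proves the
first assertion.

Let $j_1<\dots<j_s$ be the elements of $P$ greater than $n$. Replacing them by
$n+1,\dots,n+s$ gives an isomorphic graph $P'$, and
$z_{j_i,k}=t_k^{j_i-n-i}z_{n+i,k}$. So $\Phi^z(f)=\Phi^z(f')$, where
$f'\in\cC_A(P')$ is $f$ renumbered and multiplied by $\prod_ix_{n+i}^{j_i-n-i}$.
The second assertion follows from Proposition~\ref{prop:basis}~(3).
\end{proof}

We need one more family of relations. Let $A,C\subset[n]$ be disjoint and let
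$G\in\cJ_{A\cup C}^{\Sym_C}$. For $C'\subset[n]\setminus A$ with $|C'|=|C|$, let
$G[C']\in\cJ_{A\cup C'}$ be obtained by renaming the letters of $C$ as those of
$C'$. For $\varphi\in\Inj(A,L)$ put
\[
(\Tr_CG)(\varphi)=\sum_{D\subset L\setminus\varphi(A),\ |D|=|C|}
G(\varphi\cup\psi_D),
\]
where $\psi_D:C\to D$ is any bijection. This function inherits \eqref{eq:G1} and
\eqref{eq:G3} from $G$, so $\Tr_CG\in\cJ_A$. Define
\[
\tau_C(G)=\sum_{C'\subset[n]\setminus A,\ |C'|=|C|}G[C']-\Tr_CG\ \in\ \tC.
\]
Then $\pi(\tau_C(G))=0$. Indeed, at $\varphi\in\Sym_n$ all terms vanish unless
$\varphi(A)\subset L$, and in that case the two sums are matched by
$D=\varphi(C')$.

Take variables $X_1,\dots,X_n$ of degree $2$. For each nonempty rook placement
$\rho$ take a variable $Y_\rho$, whose degree is twice the number of factors in
\eqref{eq:diag}. Put $Y_\emptyset=1$. For $F\in\tC$ define
\[
\langle F\rangle=\sum_\rho c_\rho\big(F_{A(\rho)}\big)\big|_{x=X}\,Y_\rho
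\ \in\ \Z[t,X,Y]
\]
by \eqref{eq:Mobius} and \eqref{eq:coef}. This records the unique expansion of $F$
in the $y_\rho$ in which the coefficient of $y_\rho$ does not involve
$t_{A(\rho)}$.

\begin{theorem}\label{thm:main}
Let $h$ be any Hessenberg function, and let $h(j)=n$ for $j>a$. Sending $X_i$ to
$x_i$ and $Y_\rho$ to $\pi(y_\rho)$ gives isomorphisms of graded rings
\[
H_T^*(X(h))\cong\Z[t,X,Y]/I_T,\qquad H^*(X(h))\cong\Z[X,Y]/I.
\]
Here $I_T$ is generated by the following elements, and $I$ by their specializations
at $t_1=\dots=t_n=0$:
\begin{enumerate}
\item $Y_\rho Y_\sigma-\langle y_\rho y_\sigma\rangle$, for nonempty rook
placements $\rho$ and $\sigma$;
\item $t_kY_\rho-\langle t_ky_\rho\rangle$, for rook placements $\rho$ and
$k\in A(\rho)$;
\item $\langle z_\rho\rangle$, for $A\subset[n]$ with $|A|\le a$ and
$\rho\in\Inj(A,[n+|A|])$ with $\rho(A)\not\subset[n]$;
\item $\langle\tau_C(y_\rho^C)\rangle$, for rook placements $\rho$ and
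$\emptyset\ne C\subset A(\rho)$ with $\rho$ increasing on $C$;
\item $e_i(X_1,\dots,X_n)-e_i(t_1,\dots,t_n)$, for $1\le i\le n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:forget} it suffices to treat $H_T^*(X(h))$. Modulo (1), every
polynomial is a $\Z[t,X]$-combination of the $Y_\rho$. For $k\in A(\rho)$, the
element $\langle t_ky_\rho\rangle$ is a $\Z[X]$-combination of variables $Y_\sigma$
with $A(\sigma)=A(\rho)$. So, using (2), we can remove $t_{A(\rho)}$ from the
coefficient of $Y_\rho$. By Lemma~\ref{lem:sum} and Proposition~\ref{prop:basis},
the quotient by (1) and (2) is therefore $\tC$.

Let $K\subset\tC$ be the ideal generated by (3), (4) and (5). We know that $\pi$ is
surjective and that $K\subset\ker\pi$. By Proposition~\ref{prop:basis}~(1), $K$
contains every $\tau_C(G)$. We prove $\ker\pi\subset K$ in three steps.

\smallskip\noindent
\textbf{Step 1.} \emph{The ideal $\ker\pi$ is generated by elements each of which
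is fixed by $\Sym_{[n]\setminus B}$ for some $B$ with $|B|\le a$.}

By Lemma~\ref{lem:ker}, it is generated by the $\Phi^z(f)$ with
$f\in\cC_{[n]}(P)$, $|P|=n$ and $P\not\subset[n]$. In the Hessenberg graph $P$, the
initial segment $P\cap L$ has at most $a$ elements and its complement is a clique.
So Proposition~\ref{prop:gen}~(2) applies to $P$, and $f$ is a
$\Z[t_1,\dots,t_n]$-combination of elements with the stated invariance. As $\Phi^z$
is $\Z[t_1,\dots,t_n]$-linear and $\Sym_n$-equivariant, Step~1 follows.

\smallskip\noindent
\textbf{Step 2.} \emph{If $A\subset B$ and $G\in\cJ_{A\cup C}^{\Sym_C}$, then}
\[
\sum_{C'\subset[n]\setminus B,\ |C'|=|C|}G[C']\ \in\ \tC_B+K.
\]
We use induction on $|C|$, the case $C=\emptyset$ being clear. The sum over all
$C'\subset[n]\setminus A$ is congruent modulo $K$ to $\Tr_CG\in\tC_B$. Group its
terms according to $C''=C'\cap B$. The group with $C''=\emptyset$ is the sum we
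want. Every other group is a sum of the same kind, with $A\cup C''$ in place of $A$
and $|C|-|C''|$ in place of $|C|$. It lies in $\tC_B+K$ by induction.

\smallskip\noindent
\textbf{Step 3.} \emph{If $F\in\tC$ is fixed by $\Sym_{[n]\setminus B}$, then
$F\in\tC_B+K$.}

Let $A\subset B$ and $[n]\setminus B=C\sqcup D$. The component $F_{A\cup C}$ is
fixed by $\Sym_C\times\Sym_D$, so it lies in
\[
\cJ_{A\cup C}^{\Sym_C}\otimes\Z[t_{B\setminus A}]\otimes\Z[t_D]^{\Sym_D}.
\]
The identity
\[
\prod_{k\in D}(1+t_k\xi)=\prod_{k=1}^n(1+t_k\xi)\prod_{k\in B\cup C}(1+t_k\xi)^{-1}
\]
expresses the symmetric polynomials in $t_D$ through $t_B$, the
$e_i(t_1,\dots,t_n)$, and symmetric polynomials in $t_C$. Hence
$F_{A\cup C}=\sum_\nu g_\nu G_\nu$, where $G_\nu\in\cJ_{A\cup C}^{\Sym_C}$ and
$g_\nu$ is a polynomial in $t_B$ and the $e_i(t_1,\dots,t_n)$. By the invariance of
$F$,
\[
\sum_{C'}F_{A\cup C'}=\sum_\nu g_\nu\sum_{C'}G_\nu[C'],
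\]
where $C'$ runs over the subsets of $[n]\setminus B$ of size $|C|$. The right-hand
side lies in $\tC_B+K$ by (5) and Step~2. Summing over $A$ and $|C|$ proves Step~3.

\smallskip
Now let $F$ be one of the generators in Step~1. By Step~3, it is congruent modulo
$K$ to some $F_0\in\tC_B$. Then $\pi(F_0)=0$ in $\cC_B\subset\cC_{[n]}$. Since
$|B|\le a$, Lemma~\ref{lem:ker} puts $F_0$ in the ideal generated by (3). Hence
$F\in K$.
\end{proof}

\begin{remark}
For $a=0$ only (5) remains, and we get Borel's presentation. For $a=1$ the
variables are $Y_1,\dots,Y_n$, corresponding to the $y_{1,k}$. Up to sign, the
elements (2), (3) and (4) of $I$ are
\[
X_1Y_k,\qquad
\prod_{l=2}^n(-X_l)-Y_k\prod_{l=h(1)+1}^n(X_1-X_l),\qquad
\sum_{k=1}^nY_k-\prod_{l=2}^{h(1)}(X_1-X_l).
\]
Type (1) consists of the $Y_kY_{k'}$ for $k\ne k'$, and of relations for $Y_k^2$
which follow from the others. This is \cite[Theorem~4.3]{AHM}.
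\end{remark}

\begin{remark}
There are at most $(n+1)^a$ rook placements. For fixed $a\ge1$ there are
$O(n^{2a})$ relations. The coefficients in (1), (2) and (4) depend only on
$h(1),\dots,h(a)$, and $n$ enters there only as the number of available letters.
\end{remark}

\subsection{The $\Sym_n$-action on $H^*(X(h))$}
In our presentation $v\in\Sym_n$ fixes $X_i$ and sends $Y_\rho$ to
$\langle v\cdot y_\rho\rangle$. This is a $\Z[X]$-combination of the $Y_\sigma$
with $A(\sigma)=v(A(\rho))$, and it equals $Y_{\rho v^{-1}}$ if $v$ is increasing
on $A(\rho)$. In particular, each generator is fixed by $\Sym_{[n]\setminus B}$ for
some $B$ with $|B|\le a$. This bound cannot be lowered.

\begin{proposition}\label{prop:sharp}
Let $a\ge2$, $n\ge2a$ and $h=(2,3,\dots,a+1,n,\dots,n)$. Then the ring
$H^*(X(h);\Q)$ is not generated by classes each of which is fixed by some
$\Sym_{[n]\setminus B}$ with $|B|<a$.
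\end{proposition}

\begin{proof}
The only edge leaving $L$ is $a\sim a+1$. So for each $A$ with $|A|=a$, the
constant $x_a-x_{a+1}$ is an element of $\cJ_A$. The images of these elements in
$H_T^2(X(h);\Q)$, which also appear in \cite{AMS}, have disjoint supports. They
span the permutation representation on $a$-element subsets, which contains the
irreducible representation $S^{(n-a,a)}$. This does not occur in the span of the
$t_k$, so it occurs in $H^2(X(h);\Q)$. By Young's rule it has no nonzero vector
fixed by $\Sym_{n-a+1}$. As $X(h)$ is connected, the degree two components of ring
generators must span $H^2$, and the claim follows.
\end{proof}

\subsection{$K$-theory and complex cobordism}
For the permutohedral variety, a ring isomorphism between $K$-theory and integral
cohomology was obtained by localization in \cite{BEST}; see \cite{GP} for the
cobordism of wonderful varieties. Combined with the fixed point method of
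\cite{HHH}, the idea of \cite{BEST} works for every $h$.

\begin{theorem}\label{thm:MU}
For every commutative complex oriented cohomology theory $E$ there is an
isomorphism of $E^*(\mathrm{pt})$-algebras
\[
E^*(X(h))\cong E^*(\mathrm{pt})\otimes\Z[X,Y]/I,
\]
under which $X_i$ corresponds to $c_1^E(V_i/V_{i-1})$. In particular,
$K^0(X(h))\cong\Z[X,Y]/I$.
\end{theorem}

\begin{proof}
Since $X(h)$ has only even cells, $E^*(X(h))$ is obtained from $MU^*(X(h))$ by
extension of scalars. So let $E=MU$, and put $\Lambda=MU^*(BT)$, the graded power
series ring in $t_1,\dots,t_n$ over $MU^*(\mathrm{pt})$. Let $\Gamma$ be the ring
of maps $\Sym_n\to\Lambda$ satisfying \eqref{eq:GKM}.

Order $\Sym_n$ totally, refining length. Let $d_w$ be the product of the
$t_{w(i)}-t_{w(j)}$ over adjacent pairs $i<j$ with $w(i\ j)<w$. These factors are
pairwise nonassociate primes of $\Lambda$. So if $\alpha\in\Gamma$ vanishes at all
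$v<w$, then $d_w$ divides $\alpha(w)$. Consequently, a family $\beta_w\in\Gamma$
is a $\Lambda$-basis whenever $\beta_w(v)=0$ for $v<w$ and $\beta_w(w)$ is a unit
times $d_w$.

The opposite Schubert cells cut $X(h)$ into $T$-stable affine cells $X_w$, and the
normal weights of $X_w$ at $w$ are the factors of $d_w$ up to sign (\cite{DPS}).
The set $\bigcup_{v\le w}X_v$ is open and contains $X_w$ as a closed submanifold.
In both $H_T^*$ and Borel equivariant $MU_T^*$, the associated Gysin sequences are
short exact, because all groups lie in even degrees. So lifts of the Thom classes
form a basis, and they restrict to a basis of the nonequivariant theory.

Their values at the fixed points satisfy \eqref{eq:GKM}, as one sees on the
invariant projective lines. In $MU$, the Euler class of the weight $t_k-t_{k'}$ is
the difference of $t_k$ and $t_{k'}$ in the formal group law, which is a unit times
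$t_k-t_{k'}$. Thus both bases are families $\beta_w$ as above, and
\[
MU_T^*(X(h))\cong\Gamma\cong\Lambda\otimes_{\Z[t_1,\dots,t_n]}H_T^*(X(h))
\]
as $\Lambda$-algebras. On both sides the first Chern class of $V_i/V_{i-1}$ is
$w\mapsto t_{w(i)}$. Setting all $t_k$ to zero and applying
Theorem~\ref{thm:main} completes the proof.
\end{proof}

\section{Cohomology rings of $X(h)$ for $h=(m,\ldots,m,n,\ldots,n)$}

\subsection{A presentation with $2n$ generators}
Let $1\le a\le m\le n$, and let $h(j)=m$ for $j\le a$ and $h(j)=n$ for $j>a$. Put
\[
L=[a],\qquad M=[m]\setminus[a],\qquad W=[n]\setminus[m],
\]
and $p_V(t)=\prod_{i\in V}(t-x_i)$ for $V\subset[n]$. For $A\ne\emptyset$ we use the
divided difference
\[
p_V[t_A]=\sum_{k\in A}\frac{p_V(t_k)}{\prod_{k'\in A\setminus\{k\}}(t_k-t_{k'})}
\in R[t_A].
\]
Its value at $t_A=0$ is $\pm e_{|V|+1-|A|}(x_V)$, where $e_i=0$ for $i<0$.

\begin{lemma}\label{lem:cauchy}
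Let $\mathfrak a\subset R[t_A]$ be generated by the $p_V[t_B]$ with
$\emptyset\ne B\subset A$.
\begin{enumerate}
\item A polynomial in $R[t_A]$ lies in $\mathfrak a$ if and only if it vanishes at
every $\varphi\in\Inj(A,V)$.
\item A polynomial in $R[t_1,\dots,t_n]$ lies in the ideal generated by
$\mathfrak a$ and the $e_i(x)-e_i(t)$ if and only if it vanishes at every
$\varphi\in\Sym_n$ with $\varphi(A)\subset V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The generators vanish as stated. If $|A|>|V|$, then $1\in\mathfrak a$. Otherwise
$p_V[t_{k_1},\dots,t_{k_i}]$ is monic of degree $|V|-i+1$ in $t_{k_i}$, so
$R[t_A]/\mathfrak a$ is spanned over $R$ by $|\Inj(A,V)|$ elements. In the quotient
ring of (2), the symmetric polynomials in $t_{[n]\setminus A}$ lie in the image of
$R[t_A]$. So that ring is spanned by $|\Inj(A,V)|\,(n-|A|)!$ elements. In each case
the evaluations give that many distinct $R$-algebra homomorphisms to $R$. They are
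linearly independent, hence jointly injective.
\end{proof}

\begin{theorem}\label{thm:two}
Put $\eta=\prod_{l=a+1}^m(-X_l)$. Sending $X_i$ to $x_i$ and $Y_k$ to $y_{a,k}$
gives an isomorphism
\[
H^*(X(h))\cong\Z[X_1,\dots,X_n,Y_1,\dots,Y_n]/I',
\]
where $\deg Y_k=2(m-a)$ and $I'$ is generated by the following elements, for
$k,i\in[n]$ and $\emptyset\ne A\subset[n]$:
\begin{enumerate}
\item $Y_k(Y_k-\eta)$;
\item $e_{a+1-|A|}(X_1,\dots,X_a)\prod_{k\in A}Y_k$;
\item $e_{n-m+1-|A|}(X_{m+1},\dots,X_n)\prod_{k\in A}(Y_k-\eta)$;
\item the coefficients, with respect to indeterminates $g_0,\dots,g_{a-1}$, of
\[
\prod_{k=1}^n(1+g_0Y_k)-\prod_{j=1}^a\Big(1+g(X_j)\prod_{l=a+1}^m(X_j-X_l)\Big),
\qquad g(t)=\sum_{d=0}^{a-1}g_dt^d;
\]
\item $e_i(X_1,\dots,X_n)$.
\end{enumerate}
\end{theorem}

For $m=a+1$, the fact that these classes generate follows from \cite{MS,AMS}. The
relations (4) are analogous to those defining the Galois closure of a ring
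extension in \cite{BS}.

\begin{proof}
We prove the equivariant version. Take indeterminates $y_1,\dots,y_n$, and put
\[
\bar y_k=p_M(t_k)-y_k,\qquad y_A=\prod_{k\in A}y_k,\qquad
\bar y_A=\prod_{k\in A}\bar y_k.
\]
Let $\cB$ be the quotient of $R[t_1,\dots,t_n,y_1,\dots,y_n]$ by all $y_k\bar y_k$,
$y_Ap_L[t_A]$ and $e_i(x)-e_i(t)$. Let $K\subset\cB$ be the ideal generated by the
$\bar y_Ap_W[t_A]$ and the coefficients of
\begin{equation}\label{eq:norm}
\prod_{k=1}^n(1+g(t_k)y_k)-\prod_{i\in L}(1+g(x_i)p_M(x_i)).
\end{equation}
This expression depends only on $g$ modulo $p_L$. So its coefficients lie in $K$
also for a generic polynomial $g$ of any larger degree. By \eqref{eq:forget}, it
suffices to prove $\cB/K\cong H_T^*(X(h))$.

For $\varphi\in\Sym_n$ and $D\subset L$, define an $R$-algebra homomorphism
$\cB\to R$, $F\mapsto F(\varphi,D)$, by
\[
t_k\mapsto x_{\varphi(k)},\qquad
y_k\mapsto\begin{cases}p_M(x_{\varphi(k)})&\text{if }\varphi(k)\in L\setminus D,\\
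0&\text{otherwise.}\end{cases}
\]
The map $F\mapsto F(\cdot,\emptyset)$ sends $\cB$ to $H_T^*(X(h))$ and kills $K$. It
is surjective by Proposition~\ref{prop:gen}~(3), because
$y_{j,k}=y_{a,k}\,p_{L\setminus[j]}(t_k)$ for $j\in L$. We must show that its
kernel is $K$.

\smallskip\noindent
\textbf{Step 1.} \emph{The values $F(\varphi,D)$ determine $F$.}

Write $F=\sum_Ay_AF_A$ with $F_A\in R[t_1,\dots,t_n]$. If $F\ne0$, choose $A$
minimal with $y_AF_A\ne0$. By Lemma~\ref{lem:cauchy}~(2), there is $\varphi$ with
$\varphi(A)\subset L$ and $F_A(\varphi)\ne0$. At
$(\varphi,L\setminus\varphi(A))$ exactly one term of $F$ is nonzero, namely
$y_AF_A$.

\smallskip
Order the subsets of $L$ by increasing size, then by decreasing sum, breaking ties
arbitrarily. Let $F\ne0$ satisfy $F(\cdot,\emptyset)=0$. Let $D$ be the first subset
with $F(\cdot,D)\ne0$, and put $c=|D|\ge1$. By Step~1 and induction along this
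order, it suffices to find an element of $K$ which agrees with $F$ at $D$ and
vanishes at all earlier subsets.

\smallskip\noindent
\textbf{Step 2.} \emph{The form of $F(\cdot,D)$.}

The following congruences hold modulo $x_i-x_j$, as one checks on the generators of
$\cB$:
\begin{align*}
F(\varphi,D)&\equiv F(\varphi,D\setminus\{i\})&&(i\in D,\ j\in M),\\
F(\varphi,D)&\equiv F((i\ j)\varphi,(i\ j)D)&&(i,j\in L),\\
F(\varphi,D)&\equiv F((i\ j)\varphi,D)
 &&(i,j\in D\cup W\cup M\text{ or }i,j\in M\cup(L\setminus D)).
\end{align*}
By the first two and the choice of $D$, we have $F(\cdot,D)=\varepsilon f$ with
\[
\varepsilon=\prod_{i\in D}\Big(p_M(x_i)
\prod_{j\in L\setminus D,\ j>i}(x_i-x_j)\Big).
\]
Reorder $[n]$ into the four blocks $D,W,M,L\setminus D$, some possibly empty. Join
two vertices if they lie in the same block or in consecutive blocks of this list.
This is a Hessenberg graph, and no factor of $\varepsilon$ corresponds to one of
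its edges. By the third congruence, $f$ lies in the ring $\cC_{[n]}$ of this graph.

Both $D\cup W$ and its complement are cliques, so Proposition~\ref{prop:gen}~(3)
applies with $D\cup W$ in the role of $L$. Hence $f$ is an
$R[t_1,\dots,t_n]$-combination of functions
$\omega=\det(\omega_{b,k})_{b\in[r],\,k\in A}/\Delta(t_A)$, where $r=|A|$ and
\[
\omega_{b,k}=\begin{cases}
\mathbf 1_{\varphi(k)\in D}\ p_W(t_k)\,u_b(t_k)&(b\le s),\\
\mathbf 1_{\varphi(k)\in D\cup W}\ p_M(t_k)\,u_b(t_k)&(b>s).\end{cases}
\]
Here $0\le s\le\min(c,r)$, the $u_b$ are polynomials in one variable over $R$, and
$\mathbf 1$ denotes an indicator function. It remains to find $G\in K$ which
vanishes at the subsets before $D$ and satisfies
$G(\cdot,D)=\pm\varepsilon\omega$.

\smallskip\noindent
\textbf{Step 3.} \emph{Construction of $G$.}

Consider the symmetric polynomial
\[
\theta(\xi_1,\dots,\xi_c)=
\det\big(p_{L\setminus[i]}(\xi_b)\big)_{i\in D,\,b\in[c]}\big/\Delta(\xi).
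\]
Since $p_{L\setminus[i]}(x_j)=0$ for $i<j\le a$, we have $\theta(x_{D'})=0$ for
every $D'$ of size $c$ before $D$. For the same reason,
$\theta(x_D)\prod_{i\in D}p_M(x_i)=\pm\varepsilon$.

Expand $\theta=\sum_\lambda\theta_\lambda(\xi_1,\dots,\xi_s)\,
m_\lambda(\xi_{s+1},\dots,\xi_c)$ in monomial symmetric polynomials, where
$\lambda=(\lambda_1\ge\dots\ge\lambda_{c-s}\ge0)$. For a generic $g$ of large
degree, let $N_\lambda\in\cB[\xi_1,\dots,\xi_s]$ be the coefficient of
$g_{\lambda_1}\cdots g_{\lambda_{c-s}}$ in the power series
\[
N=\frac{\prod_{i\in L}(1+g(x_i)p_M(x_i))}
{\prod_{k=1}^n(1+g(t_k)y_k)\ \prod_{b=1}^s(1+g(\xi_b)p_M(\xi_b))},
\]
and put $\Theta=\sum_\lambda\theta_\lambda N_\lambda$. Evaluate at $(\varphi,D')$
and substitute $(\xi_1,\dots,\xi_s)=x_E$, where $E\subset D'$ has $s$ elements.
Then $N$ becomes $\prod_{i\in D'\setminus E}(1+g(x_i)p_M(x_i))$, so
\begin{equation}\label{eq:Theta}
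\Theta(x_E)(\varphi,D')\prod_{i\in E}p_M(x_i)=
\begin{cases}0&(|D'|<c),\\
\theta(x_{D'})\prod_{i\in D'}p_M(x_i)&(|D'|=c).\end{cases}
\end{equation}
Let $\Sym_r$ permute $\xi_1,\dots,\xi_r$ and act trivially on $\cB$. Define
\[
G=\bar y_A\cdot\bigg[\frac1{\Delta(\xi)}\sum_{v\in\Sym_r}\sgn(v)\,
v\Big(\Theta(\xi_1,\dots,\xi_s)\prod_{b=1}^sp_W(\xi_b)
\prod_{b=1}^ru_b(\xi_b)\Big)\bigg]_{\xi=t_A}.
\]

If $s=0$, then $N\equiv1$ modulo $K$ by \eqref{eq:norm}. As $c\ge1$, we get
$\Theta\in K$ and $G\in K$. If $s\ge1$, the bracket is a $\cB$-combination of
polynomials in $R[t_A]$ which vanish on $\Inj(A,W)$. So $G\in K$ by
Lemma~\ref{lem:cauchy}~(1).

At $(\varphi,D')$ we have
\[
\bar y_k=\mathbf 1_{\varphi(k)\in D'\cup W}\ p_M(t_k),\qquad
\bar y_k\,p_W(t_k)=\mathbf 1_{\varphi(k)\in D'}\ p_M(t_k)p_W(t_k).
\]
So a term of $G(\varphi,D')$ vanishes unless $\varphi$ sends the $s$ letters
substituted into $\Theta$ onto a subset $E$ of $D'$. By \eqref{eq:Theta},
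$G(\cdot,D')=0$ for $D'$ before $D$, and $G(\cdot,D)=\pm\varepsilon\omega$.
\end{proof}

\subsection{Generation by the classes $x_i$ and $y_{j,k}$}
We return to an arbitrary $h$. Taking $a=n$ in Section~3 defines
$y_{j,k}\in\cC_{\{k\}}$ for all $j,k\in[n]$. Recall that $X(h)$ is connected if and
only if $h(j)>j$ for all $j<n$ (\cite{DPS}).

\begin{proposition}\label{prop:class}
Suppose that $X(h)$ is connected. The classes $x_i$ and $y_{j,k}$ generate the ring
$H^*(X(h))$ if and only if $h=(m,\dots,m,n,\dots,n)$ for some $m\le n$.
\end{proposition}

\begin{proof}
Sufficiency is part of Theorem~\ref{thm:two}. Suppose that $h$ is not of this form.
Let $j$ be minimal with $h(j)>h(1)$, and put $l=h(j)$, so that $l<n$. By
connectedness, $j\le h(1)$ and $l\sim l+1$. Hence the graph on $P=\{1,j,l,l+1\}$ is
a path.

Let $A=[4]$. Define $f\in\cC_A(P)$ by $f(\sigma)=x_j-x_l$ if
$\sigma(\{1,2\})=\{1,j\}$, and $f(\sigma)=0$ otherwise. Its $\Sym_4$-orbit spans
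the permutation representation on two-element subsets, which contains $S^{(2,2)}$.
This representation has no nonzero vector fixed by $\Sym_3$. So $f$ is not a sum of
elements of the rings $\cC_{\{k\}}(P)$, $k\in A$. Now $f$ has degree $2$, and in
degree $0$ these rings consist of constants. Therefore $f$ does not lie in the
graded subring $\mathcal S$ that they generate.

Fix a bijection $\psi:[n]\setminus A\to[n]\setminus P$. Restricting to the
placements $\sigma\cup\psi$ and setting $x_i=1$ for $i\notin P$ gives a ring
homomorphism $\cC_{[n]}\to\cC_A(P)$. It sends every $\cC_{\{k\}}$ into
$\mathcal S$. If the $x_i$ and $y_{j,k}$ generated $H^*(X(h))$, then the rings
$\cC_{\{k\}}$ would generate $\cC_{[n]}$, by \eqref{eq:forget} and induction on the
degree. The image of $\Phi^y(f)\in\cC_A$ would then lie in $\mathcal S$. By
\eqref{eq:lead}, this image is $f$ times a product of factors $x_i-1$. Its lowest
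homogeneous component is $\pm f$, a contradiction.
\end{proof}

\end{document}
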